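\documentclass{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Necessary and sufficient conditions for Mosco limits of Korevaar-Schoen energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Korevaar-Schoen $L^2$ energies of a locally doubling space have a Mosco limit whose domain is the Korevaar-Schoen space. Under a cutoff condition that is automatic for walk dimension $2$, this happens if and only if that space contains no copy of $\ell^\infty$. Neither compactness nor a Poincar\'e inequality is needed. Without the cutoff condition we give an exact criterion for energies averaged over scales. Examples show that the averaging cannot be avoided, and that the limit on a Cheeger space need not be unique, which answers a question of Alonso Ruiz and Baudoin.
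\end{abstract}

\tableofcontents

\section{Introduction}

A metric measure space $(X,d,\mu)$ carries at every scale $r$ a jump process with energy
\begin{equation}\label{E:energy}
E_r(f):=\frac1{r^{d_w}}\int_X\fint_{B(x,r)}|f(x)-f(y)|^2\,d\mu(y)\,d\mu(x),\qquad f\in L^2(X,\mu),
\end{equation}
where $d_w\ge2$ plays the role of a walk dimension. These functionals go back to Korevaar and Schoen~\cite{KS93}, and the functions for which they stay bounded as $r\to0$ form the Korevaar-Schoen space $KS$. Sturm~\cite{Stu98} and Kumagai and Sturm~\cite{KS05} constructed diffusions on $X$ from $\Gamma$-limits of~\eqref{E:energy}. For the semigroups of the jump processes to converge as well, one needs the stronger convergence of Mosco~\cite{Mos94}.

\medskip

Alonso Ruiz and Baudoin~\cite{AB23} obtained a strongly local regular Dirichlet form with domain $KS$ as a Mosco limit of~\eqref{E:energy} on two classes of \emph{compact} doubling spaces. The first has $d_w=2$ and a $2$-Poincar\'e inequality (Cheeger spaces). The second has $d_w>2$, a Poincar\'e inequality for the energies~\eqref{E:energy}, and controlled cutoff functions. They also asked whether the limit on a Cheeger space is unique. Their sequel~\cite{AB24} treats $L^p$ energies, again with Mosco convergence for compact spaces, and repeats the question.

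Later constructions have mostly used pointwise limits. Kajino and Shimizu~\cite{KaSh} obtain these from the weak monotonicity property $\sup_rE_r\le C\liminf_{r\to0}E_r$ of Baudoin~\cite{Bau22}, who showed that it makes $KS$ reflexive and separable. Weak monotonicity follows from a Poincar\'e inequality and a capacity bound~\cite{Shi24}. Under such hypotheses Baudoin, Pinamonti and Yang~\cite{BPY26} recently proved the stronger comparison $E_r\le CE_s$ for $s<r$. They also construct a pointwise limit from a macroscopic Poincar\'e inequality and a density assumption.

\medskip

The purpose of this paper is to replace these sufficient conditions by exact ones. Theorem~\ref{T:main} keeps only local doubling and the cutoff condition, which is automatic when $d_w=2$, and gives a dichotomy. Either $KS$ contains $\ell^\infty$ and is not the domain of any closed form, or every sequence of scales tending to zero has a subsequence along which~\eqref{E:energy} Mosco-converges to a strongly local regular Dirichlet form with domain $KS$. In particular, both main theorems of~\cite{AB23} hold without compactness.

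One would like to drop the cutoff condition too. This is impossible at single scales, even on a compact space with a Poincar\'e inequality (Proposition~\ref{P:interval}). It becomes possible for convex combinations of the $E_r$. Theorem~\ref{T:averaged} characterizes when these have a Mosco limit with domain $KS$, and shows that the Poincar\'e inequality alone suffices. For $d_w=2$, Theorem~\ref{T:newtonian} shows that on \emph{every} locally doubling space they have a Mosco limit comparable to the Cheeger energy. This again fails at single scales (Proposition~\ref{P:cantor}). Finally, Proposition~\ref{P:heisenberg} answers the uniqueness question in the negative. We consider only quadratic energies.

\medskip

Section~\ref{S:setup} fixes the setting and lists the standard facts that we use. Section~\ref{S:single} proves the dichotomy, Section~\ref{S:averaged} treats averaged energies, and Section~\ref{S:examples} contains the three counterexamples.

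\medskip

\textbf{Notation:} $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2=L^2(X,\mu)$, and $f_B=\fint_Bf\,d\mu$. Positive constants $c,C$ may change between lines, and $a\simeq b$ stands for $ca\le b\le Ca$.

\section{Definitions and setup}\label{S:setup}

\subsection{Metric measure space}

Throughout, $(X,d)$ is complete and $\mu$ is a locally doubling Radon measure: for each $R>0$ there is $C_R$ with
\[
0<\mu(B(x,2r))\le C_R\,\mu(B(x,r))<\infty,\qquad x\in X,\ 0<r\le R.
\]
Closed balls are then compact and $L^2$ is separable. We fix $d_w\ge2$, and scales $r,s$ in the energies always lie in $(0,1]$. The energy $E_r(f)$ is the total mass of the measure
\[
d\Gamma_r(f)(x):=\frac1{r^{d_w}}\Big(\fint_{B(x,r)}|f(x)-f(y)|^2\,d\mu(y)\Big)d\mu(x).
\]
Fubini's theorem and doubling give
\begin{equation}\label{E:bounded}
E_r(f)\le Cr^{-d_w}\|f\|^2.
\end{equation}
Hence $KS=KS^{d_w/2,2}(X):=\{f\in L^2:\limsup_{r\to0}E_r(f)<\infty\}$ is a Banach space for the norm
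\[
\|f\|_{KS}^2:=\|f\|^2+\sup_{0<r\le1}E_r(f).
\]
We put $\mathcal C:=KS\cap C_c(X)$.

The Poincar\'e inequality of~\cite[Section 4]{AB23}, which we do \emph{not} assume in general, reads
\begin{equation}\label{E:PI}
\int_{B(x,R)}|f-f_{B(x,R)}|^2d\mu\le CR^{d_w}\liminf_{r\to0}\Gamma_r(f)(B(x,\lambda R))\tag{PI}
\end{equation}
for $f\in KS$, $x\in X$ and $R<R_0$. Here we allow any $R_0\in(0,\infty]$. As in~\cite{AB23}, it implies
\begin{equation}\label{E:WM}
\|f\|_{KS}^2\le C\Big(\|f\|^2+\liminf_{r\to0}E_r(f)\Big),\qquad f\in KS.\tag{WM}
\end{equation}
Indeed, let $B_i$ be the balls of radius $2r<R_0$ centered on a maximal $r$-separated set. Then $E_r(f)\le Cr^{-d_w}\sum_i\int_{B_i}|f-f_{B_i}|^2d\mu$, and we apply~\eqref{E:PI}, Fatou's lemma and the bounded overlap of the $\lambda B_i$. The remaining scales are covered by~\eqref{E:bounded}.

\subsection{Dirichlet forms}\label{SS:forms}

A \emph{closed form} is a lower semicontinuous quadratic form $\E\colon L^2\to[0,\infty]$. Its domain $\{\E<\infty\}$ need not be dense. It is a separable Hilbert space for $\E_1:=\E+\|\cdot\|^2$. By the closed graph theorem,
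\begin{equation}\label{E:closed_graph}
\text{if $\E$ is closed with domain $KS$, then }\E_1\simeq\|\cdot\|_{KS}^2.
\end{equation}
A form is \emph{Markovian} if $\E(T\circ f)\le\E(f)$ for all $1$-Lipschitz $T$ with $T(0)=0$. A \emph{Dirichlet form} is a densely defined Markovian closed form. It is \emph{regular} if it has a core, that is, a set of functions in $C_c(X)$ that is dense both in $C_c(X)$ and in the domain. A form is \emph{strongly local} if $\E(u,v)=0$ whenever $u,v$ are compactly supported and $u$ is constant near $\supp v$.

Let $\E$ be a regular strongly local Dirichlet form. We use the following facts from~\cite[Theorems 1.4.2 and 2.1.4, Section 3.2]{FOT11}; all functions belong to the domain.
\begin{enumerate}[label=(D\arabic*)]
\item The energy measure $\Gamma_\E(f)$ has mass $\E(f)$, and $f\mapsto\Gamma_\E(f)(A)^{1/2}$ is a seminorm for each Borel set $A$. For $f,\phi\in C_c(X)$ we have $\int\phi\,d\Gamma_\E(f)=\E(\phi f,f)-\frac12\E(\phi,f^2)$.
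\item If $w_k$ are continuous and $\E_1(w_k)\to0$, then a subsequence tends to $0$ quasi-everywhere, and hence $\Gamma_\E(f)$-almost everywhere.
\item For bounded continuous $v,\phi$ and $\lambda>0$, the chain rule gives
\begin{equation}\label{E:trig}
\E_1(v\cos\lambda\phi)+\E_1(v\sin\lambda\phi)=\E_1(v)+\lambda^2\int v^2\,d\Gamma_\E(\phi).
\end{equation}
\end{enumerate}
For any Dirichlet form, the truncations $f^M:=(f\wedge M)\vee(-M)$ converge to $f$ for $\E_1$. The use of~\eqref{E:trig} to localize global inequalities comes from~\cite[p.~389]{Mos94}.

\subsection{$\Gamma$-convergence and Mosco convergence}

Closed forms $\E^n$ \emph{$\Gamma$-converge} to $\E$ if
\begin{enumerate}[label=(\alph*)]
\item $\liminf\E^n(f_n)\ge\E(f)$ whenever $f_n\to f$ in $L^2$;
\item every $f\in L^2$ has a \emph{recovery sequence}, that is, $f_n\to f$ in $L^2$ with $\E^n(f_n)\to\E(f)$.
\end{enumerate}
They \emph{Mosco-converge} if (a) also holds for weakly convergent sequences. Both notions pass to subsequences. Every sequence of closed forms has a $\Gamma$-convergent subsequence, and the limit is a closed form~\cite[Theorems 8.5 and 11.10]{DM93}. Composing recovery sequences with $T$ shows that the Markov property passes to the limit. For densely defined closed forms with nonnegative self-adjoint operators $L_n,L$, Mosco convergence is equivalent to the strong convergence $(1+L_n)^{-1}\to(1+L)^{-1}$, see~\cite[Theorem 2.4.1]{Mos94}.

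\section{Strongly local Dirichlet forms as Mosco limits of Korevaar-Schoen energies}\label{S:single}

\subsection{Controlled cutoffs}

The only hypothesis of this section is the cutoff condition of~\cite{AB23,Bau22}, restricted to small scales.

\begin{assump}[Controlled cutoffs]\label{A:cutoff}
For each $0<\eps\le1$ there are a covering of $X$ by balls $B_i=B(x_i,\eps)$ and continuous functions $\varphi_i\ge0$ vanishing outside $2B_i$ such that
\[
\sum_i\varphi_i=1,\qquad\sum_i\mathbf 1_{5B_i}\le C,\qquad\limsup_{r\to0}E_r(\varphi_i)\le C\eps^{-d_w}\mu(B_i),
\]
with $C$ independent of $\eps$ and $i$.
\end{assump}

For $d_w=2$ this always holds, with $(C/\eps)$-Lipschitz functions $\varphi_i$, see~\cite[Section 4.1]{HKST15}.

\subsection{Main result}

\begin{theorem}\label{T:main}
Under Assumption~\ref{A:cutoff}, and in particular whenever $d_w=2$, the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
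\item $KS$ has no subspace isomorphic to $\ell^\infty$.
\item $KS$ is separable.
\item $KS$ is reflexive.
\item $KS$ is the domain of some closed form.
\item $\|f\|_{KS}^2\le C(\|f\|^2+\limsup_{r\to0}E_r(f))$ for all $f\in KS$.
\item $E_r(f)\le C(\|f\|^2+E_s(f))$ for all $f\in L^2$ and $0<s\le r\le1$.
\item Every sequence $r_n\to0$ has a subsequence along which $E_{r_n}$ Mosco-converges to a strongly local regular Dirichlet form with domain $KS$ and core $\mathcal C$.
\end{enumerate}
In that case every $\Gamma$-limit $\E$ of $E_{r_n}$, $r_n\to0$, is a Mosco limit, and
\begin{equation}\label{E:global}
\E(f)\simeq\liminf_{r\to0}E_r(f)\simeq\limsup_{r\to0}E_r(f),\qquad f\in L^2.
\end{equation}
Moreover, for $f\in KS$, $K$ compact and $U$ open,
\begin{equation}\label{E:local}
\limsup_{r\to0}\Gamma_r(f)(K)\le C\,\Gamma_\E(f)(K),\qquad\Gamma_\E(f)(U)\le C\liminf_{r\to0}\Gamma_r(f)(U).
\end{equation}
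\end{theorem}

\begin{cor}\label{C:noncompact}
On every Cheeger space, compact or not, the $\Gamma$-limit constructed in~\cite[Section 3]{AB23} is a Mosco limit. For any $d_w\ge2$, Assumption~\ref{A:cutoff} and~\eqref{E:PI} imply {\rm(vii)}, and each limit satisfies
\[
\int_{B(x,R)}|f-f_{B(x,R)}|^2d\mu\le CR^{d_w}\,\Gamma_\E(f)(B(x,2\lambda R)),\qquad f\in KS,\ R<R_0.
\]
\end{cor}

\begin{proof}
The $\Gamma$-limit in~\cite{AB23} has domain $KS$, so (iv) holds. In the second case~\eqref{E:WM} gives (v), and we combine~\eqref{E:PI} with~\eqref{E:local}.
\end{proof}

\begin{remark}
Both sides of the dichotomy occur on $\mathbb R$ with $d\mu=|x|^a\,dx$ and $d_w=2$.

Let $a>1$. Difference quotients show that $KS$ lies in the Hilbert space $\{f\in H^1_{\rm loc}(\mathbb R\setminus\{0\}):f,f'\in L^2(\mu)\}$. For $f$ in that space, Hardy's inequality gives
\[
E_r(f)\le C\|f'\|^2+Cr^{-2}\int_{|x|<3r}f^2d\mu\le C\|f'\|^2.
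\]
So (iv) holds. However~\eqref{E:PI} fails, as one sees with a function equal to $\mathbf 1_{\{x>0\}}$ near $0$. Thus (i)--(vii) are strictly weaker than~\eqref{E:PI}.

Let $a=1$ and $f(x)=\mathbf 1_{\{x>0\}}(1-|\log(x/t)|/k)_+$ with $k\ge2$. Then $\limsup_{r\to0}E_r(f)\le2/k$ and $E_{2t}(f)\ge c$, while $\|f\|\to0$ as $t\to0$. So (v) fails and $KS$ contains $\ell^\infty$.
\end{remark}

The implication (vii)$\Rightarrow$(iv) is trivial. By~\eqref{E:closed_graph}, (iv) implies both (ii) and (iii), and each of these implies (i). Clearly (vi) implies (v). The next subsections prove (i)$\Rightarrow$(v), and then deduce all remaining assertions from (v).

\subsection{Comparison of scales}

The first step is a gliding hump argument, a classical device in Banach space theory.

\begin{lem}\label{L:hump}
If {\rm(v)} fails, then $KS$ has a subspace isomorphic to $\ell^\infty$.
\end{lem}

\begin{proof}
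There are $f\in KS$ with $\sup_rE_r(f)=1$ and $\|f\|^2+\limsup_{r\to0}E_r(f)$ arbitrarily small. Put $\delta_k=2^{-k-1}$ and $s_1=1$. Given $s_k$, use~\eqref{E:bounded} to choose such an $f_k$ with
\[
\|f_k\|\le\delta_k,\qquad\sup_{s_k\le r\le1}E_r(f_k)\le\delta_k^2,\qquad\limsup_{r\to0}E_r(f_k)<\delta_k^2.
\]
Then choose $s_{k+1}<s_k$ with $E_r(f_k)\le\delta_k^2$ for $r\le s_{k+1}$. The intervals $I_k=(s_{k+1},s_k)$ are disjoint, and $E_r(f_k)^{1/2}$ has supremum $1$ on $I_k$ and is at most $\delta_k$ elsewhere.

For $a\in\ell^\infty$, the series $Ta=\sum_ka_kf_k$ converges in $L^2$ and $\|Ta\|\le\frac12\|a\|_\infty$. Each $E_r^{1/2}$ is a continuous seminorm on $L^2$ and $\sum\delta_k=\frac12$. Therefore
\[
\sup_rE_r(Ta)^{1/2}\le\tfrac32\|a\|_\infty,\qquad\sup_{r\in I_k}E_r(Ta)^{1/2}\ge|a_k|-\tfrac12\|a\|_\infty.
\]
Hence $\|Ta\|_{KS}\simeq\|a\|_\infty$.
\end{proof}

\emph{For the rest of this section we assume} (v). Following~\cite{AB23}, we take the partition of unity with $\eps=s/6$ and set
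\[
S_sf:=\sum_if_{B_i}\varphi_i.
\]
Each bounded set meets finitely many $2B_i$, so $S_sf$ is continuous. The value $S_sf(x)$ is a weighted mean of $f$ over $B(x,s)$.

\begin{lem}\label{L:smoothing}
For $f\in L^2$, the function $S_sf$ belongs to the closure of $\mathcal C$ in $KS$, and
\begin{equation}\label{E:smoothing}
\|S_sf-f\|^2\le Cs^{d_w}E_s(f),\qquad\|S_sf\|_{KS}^2\le C(\|f\|^2+E_s(f)).
\end{equation}
In particular, {\rm(vi)} holds.
\end{lem}

\begin{proof}
If $x\in2B_i$, then $B_i\subset B(x,s)$ and these balls have comparable measures. By Jensen's inequality, $|S_sf(x)-f(x)|^2\le C\fint_{B(x,s)}|f(y)-f(x)|^2d\mu(y)$. This gives the first estimate, and shows that $S_s$ is bounded on $L^2$.

Write $i\sim j$ if $2B_i\cap2B_j\ne\emptyset$. Then $x_j\in5B_i$, so each $j$ has a bounded number of neighbors. Also $B_i\subset B(x,s)$ for $x\in B_j$, and $B_i$, $B_j$, $B(x,s)$ have comparable measures. Since $|f_{B_i}-f_{B_j}|^2\le\fint_{B_j}\fint_{B_i}|f(x)-f(y)|^2d\mu(y)\,d\mu(x)$, we get
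\begin{equation}\label{E:graph}
\sum_j\sum_{i\sim j}\mu(B_j)|f_{B_i}-f_{B_j}|^2\le Cs^{d_w}E_s(f).
\end{equation}
For $x,y\in2B_j$ we have
\begin{equation}\label{E:difference}
S_sf(x)-S_sf(y)=\sum_{i\sim j}(f_{B_i}-f_{B_j})(\varphi_i(x)-\varphi_i(y)).
\end{equation}
So for $r<\eps$,
\[
E_r(S_sf)\le C\sum_j\sum_{i\sim j}|f_{B_i}-f_{B_j}|^2E_r(\varphi_i).
\]
If $f$ has bounded support, the sum is finite and $S_sf\in\mathcal C$. Assumption~\ref{A:cutoff} and~\eqref{E:graph} then give $\limsup_{r\to0}E_r(S_sf)\le CE_s(f)$, and (v) yields the second estimate. By~\eqref{E:bounded}, $S_s$ is thus bounded from a dense subspace of $L^2$ into $(\mathcal C,\|\cdot\|_{KS})$. The assertions for general $f$ follow by continuity.

Finally, for $s\le r$, \eqref{E:bounded} and~\eqref{E:smoothing} give
\[
E_r(f)\le2E_r(S_sf)+Cr^{-d_w}\|f-S_sf\|^2\le C(\|f\|^2+E_s(f)).\qedhere
\]
\end{proof}

For $\psi\in C_c(X)$ we have $S_s\psi\in\mathcal C$ and $S_s\psi\to\psi$ uniformly. So $\mathcal C$ is dense in $C_c(X)$. Applying $S_s$ to a continuous cutoff also gives, for $K$ compact and $U\supset K$ open, a function $\phi\in\mathcal C$ with $0\le\phi\le1$, $\phi=1$ near $K$ and $\supp\phi\subset U$.

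\subsection{Existence and regularity of the limit forms}

\begin{lem}\label{L:limits}
Let $r_n\to0$. Along a subsequence, $E_{r_n}$ has a $\Gamma$-limit $\E$, and a pointwise limit $Q$ on $KS$. All such limits are regular Dirichlet forms with domain $KS$ and core $\mathcal C$, and
\[
\E_1\simeq Q_1\simeq\|\cdot\|_{KS}^2
\]
with constants independent of the sequence. The form $Q$ is strongly local, and $\Gamma_{r_n}(f)\to\Gamma_Q(f)$ vaguely along the subsequence for every $f\in KS$.
\end{lem}

\begin{proof}
Constant sequences give $\E_1(f)\le\|f\|_{KS}^2$. Applying (vi) to a recovery sequence gives $E_r(f)\le C\E_1(f)$ for every $r$. Thus $\E$ has domain $KS$, which is therefore isomorphic to a separable Hilbert space. The functions $E_r^{1/2}$ are $1$-Lipschitz on $KS$, so a diagonal argument produces $Q$. By (vi) we have $Q_1\simeq\|\cdot\|_{KS}^2$, so $Q$ is closed. Both forms are Markovian.

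For $f\in KS$, \eqref{E:smoothing} shows that $S_sf$ is bounded in $KS$ and tends to $f$ in $L^2$ as $s\to0$. Hence it tends to $f$ weakly in $KS$. The closure of $\mathcal C$ is weakly closed, so it contains $f$. This proves regularity.

If $u$ is constant near the compact set $\supp v$, then $E_r(u,v)=0$ for small $r$. So $Q$ is strongly local. Finally, for $f,\phi\in\mathcal C$,
\[
E_r(\phi f,f)-\tfrac12E_r(\phi,f^2)=\frac1{r^{d_w}}\int_X\fint_{B(x,r)}\frac{\phi(x)+\phi(y)}2|f(x)-f(y)|^2d\mu(y)\,d\mu(x).
\]
By (D1) and the uniform continuity of $\phi$, we get $\int\phi\,d\Gamma_{r_n}(f)\to\int\phi\,d\Gamma_Q(f)$. This extends by density to $\phi\in C_c(X)$ and $f\in KS$.
\end{proof}

\subsection{Gluing sequences of bounded energy}

On a noncompact space, sequences of bounded energy need not be precompact in $L^2$, so they have to be cut off. When $d_w>2$, the measures $\Gamma_r(\phi)$ of a cutoff function may become singular with respect to $\mu$ as $r\to0$. The next lemma shows that the resulting error vanishes nevertheless.

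\begin{lem}\label{L:error}
Let $r_n\to0$ and $\phi\in\mathcal C$. Suppose that $u_n\to0$ in $L^2_{\rm loc}$ and that $\|u_n\|+\|u_n\|_\infty+E_{r_n}(u_n)$ is bounded. Then $\int u_n^2\,d\Gamma_{r_n}(\phi)\to0$.
\end{lem}

\begin{proof}
Let $\omega$ be the modulus of continuity of $\phi$, and fix a form $Q$ from Lemma~\ref{L:limits}.

\emph{Step 1: smoothing.} The functions $v_n:=S_{r_n}u_n$ are continuous and uniformly bounded. By~\eqref{E:smoothing} they are bounded in $KS$ and tend to $0$ in $L^2_{\rm loc}$. Moreover,
\[
\int(u_n-v_n)^2d\Gamma_{r_n}(\phi)\le r_n^{-d_w}\omega(r_n)^2\|u_n-v_n\|^2\le C\omega(r_n)^2\to0.
\]
It therefore suffices to treat $v_n$.

\emph{Step 2: the limit measure.} We claim that $\int|v_n|\,d\Gamma_Q(\phi)\to0$. Otherwise these integrals exceed some $c>0$ along a subsequence. The functions $|v_n|$ are bounded in $KS$ and tend to $0$ in $L^2_{\rm loc}$, so they tend to $0$ weakly in $KS$. By Mazur's lemma, some convex combinations $w_k$ of that subsequence satisfy $Q_1(w_k)\to0$. But $\int w_k\,d\Gamma_Q(\phi)\ge c$, which contradicts (D2) and bounded convergence.

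\emph{Step 3: the approximating measures.} Fix $\lambda>0$ and let $z=e^{i\lambda\phi}$. Once $\lambda\omega(r_n)\le\pi$, we have $\lambda|\phi(x)-\phi(y)|\le2|z(x)-z(y)|$ for $d(x,y)<r_n$. Also
\[
v_n(x)(z(x)-z(y))=(v_nz)(x)-(v_nz)(y)-z(y)(v_n(x)-v_n(y)).
\]
Using $E_{r_n}\le CQ_1$ and then~\eqref{E:trig} for $Q$, we obtain
\begin{align*}
\lambda^2\int v_n^2\,d\Gamma_{r_n}(\phi)&\le8\big(E_{r_n}(v_n\cos\lambda\phi)+E_{r_n}(v_n\sin\lambda\phi)+E_{r_n}(v_n)\big)\\
&\le CQ_1(v_n)+C\lambda^2\int v_n^2\,d\Gamma_Q(\phi),
\end{align*}
with $C$ independent of $\lambda$ and $n$. By Step 2, $\limsup_n\int v_n^2\,d\Gamma_{r_n}(\phi)\le C\lambda^{-2}$. Now let $\lambda\to\infty$.
\end{proof}

\begin{lem}\label{L:gluing}
Let $r_n\to0$ and $f\in KS\cap L^\infty$. Suppose that $f_n\to f$ in $L^2_{\rm loc}$ and that $\|f_n\|+\|f_n\|_\infty+E_{r_n}(f_n)$ is bounded. Let $\chi$ be $\phi$ or $1-\phi$, where $\phi\in\mathcal C$ and $0\le\phi\le1$. Let $h\in KS$ be constant on the $\delta$-neighborhood of $\{\chi\ne1\}$ for some $\delta>0$. Then $g_n:=f+\chi(f_n-f)$ satisfies
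\[
E_{r_n}(g_n)^{1/2}\le E_{r_n}(f_n)^{1/2}+\|f-h\|_{KS}+o(1).
\]
\end{lem}

\begin{proof}
Writing $\Delta g=g(x)-g(y)$, we have
\begin{equation}\label{E:leibniz}
\Delta g_n=\chi(y)\,\Delta f_n+(1-\chi(y))\,\Delta f+(f_n-f)(x)\,\Delta\chi.
\end{equation}
For $d(x,y)<\delta$, we may replace $f$ by $f-h$ in the middle term. Apply Minkowski's inequality, and Lemma~\ref{L:error} to the last term.
\end{proof}

\subsection{Mosco convergence and strong locality}

\begin{prop}\label{P:mosco}
If $r_n\to0$ and $E_{r_n}$ $\Gamma$-converges to $\E$, then it Mosco-converges to $\E$.
\end{prop}

\begin{proof}
Let $f_n\to f$ weakly in $L^2$. After passing to a subsequence, we may assume that $E_{r_n}(f_n)\to L<\infty$, and we must show $\E(f)\le L$.

By (vi), $\limsup_nE_r(f_n)\le C$ uniformly in $r$. Since $E_r$ is weakly lower semicontinuous, $f\in KS$. Put $m_rg(x)=g_{B(x,r)}$, so that $\|g-m_rg\|^2\le r^{d_w}E_r(g)$. For fixed $r$, the functions $m_rf_n$ converge to $m_rf$ pointwise and are uniformly bounded on each compact set $K$. Hence $\limsup_n\|f_n-f\|^2_{L^2(K)}\le Cr^{d_w}$ for every $r$, and $f_n\to f$ in $L^2_{\rm loc}$.

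Fix $M>0$ and $h\in\mathcal C$. Take $\phi\in\mathcal C$ with $0\le\phi\le1$ and $\phi=1$ near $\supp h$. The functions $g_n=f^M+\phi(f_n^M-f^M)$ converge to $f^M$ strongly in $L^2$. By $\Gamma$-convergence and Lemma~\ref{L:gluing},
\[
\E(f^M)^{1/2}\le\liminf_nE_{r_n}(g_n)^{1/2}\le L^{1/2}+\|f^M-h\|_{KS}.
\]
As $\mathcal C$ is dense in $KS$, this gives $\E(f^M)\le L$. Let $M\to\infty$.
\end{proof}

\begin{prop}\label{P:local}
The form $\E$ is strongly local.
\end{prop}

\begin{proof}
Let $u,v\in KS$ have compact supports, with $u$ constant on an open set $U\supset\supp v$. By truncation we may assume that $u$ is bounded and has a uniformly bounded recovery sequence $u_n$. Take $\phi\in\mathcal C$ supported in $U$, with $0\le\phi\le1$ and $\phi=1$ near $\supp v$. Set $g_n=u+(1-\phi)(u_n-u)$.

Lemma~\ref{L:gluing} with $h=f=u$ gives $\limsup E_{r_n}(g_n)\le\E(u)$. Since $g_n$ is constant on a fixed neighborhood of $\supp v$, we have $E_{r_n}(g_n,v)=0$ for large $n$. So for all $t\in\mathbb R$,
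\[
\E(u+tv)\le\liminf_nE_{r_n}(g_n+tv)\le\E(u)+t^2\|v\|_{KS}^2.
\]
This forces $\E(u,v)=0$.
\end{proof}

\subsection{Energy measures}

\begin{proof}[End of the proof of Theorem~\ref{T:main}]
Lemma~\ref{L:limits} and Propositions~\ref{P:mosco} and~\ref{P:local} give (vii). Let $\E$ be a $\Gamma$-limit, and let $Q$ be a pointwise limit along any sequence $s_n\to0$. Since $\E_1\simeq Q_1$, dividing~\eqref{E:trig} by $\lambda^2$ and letting $\lambda\to\infty$ gives
\[
\int v^2\,d\Gamma_\E(f)\simeq\int v^2\,d\Gamma_Q(f),\qquad v,f\in\mathcal C.
\]
By density, $\Gamma_\E(f)\simeq\Gamma_Q(f)$ for all $f\in KS$, with constants independent of $Q$. Lemma~\ref{L:limits} also gives
\[
E_{s_n}(f)\to\Gamma_Q(f)(X),\qquad\limsup_n\Gamma_{s_n}(f)(K)\le\Gamma_Q(f)(K),\qquad\Gamma_Q(f)(U)\le\liminf_n\Gamma_{s_n}(f)(U).
\]
We may choose $s_n$ to realize any one of the upper or lower limits in~\eqref{E:global} and~\eqref{E:local}, which proves both for $f\in KS$. For $f\notin KS$, all terms of~\eqref{E:global} are infinite by (vi).
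\end{proof}

\section{Dirichlet forms as Mosco limits of averaged Korevaar-Schoen energies}\label{S:averaged}

We now drop Assumption~\ref{A:cutoff}. Let $\mathcal A_\delta$ be the set of finite convex combinations of the forms $E_r$, $r\le\delta$. An \emph{averaging sequence} is a sequence $A_n\in\mathcal A_{\delta_n}$ with $\delta_n\to0$.

\subsection{Main results}

\begin{theorem}\label{T:averaged}
The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item Some averaging sequence Mosco-converges to a form with domain $KS$.
\item Every sequence $(f_i)$ in $L^2$ with $\sum_i\|f_i\|^2+\sup_r\sum_iE_r(f_i)<\infty$ satisfies $\sum_i\|f_i\|_{KS}^2<\infty$.
\end{enumerate}
The limit is Markovian and can be chosen strongly local. Both conditions follow from~\eqref{E:WM}, and hence from~\eqref{E:PI}. Under~\eqref{E:WM}, every pointwise limit on $KS$ of a sequence $E_{r_n}$, $r_n\to0$, is the Mosco limit of an averaging sequence.
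\end{theorem}

Condition (ii) says that the $\ell^2$-valued Korevaar-Schoen space equals $\ell^2(KS)$. The last assertion applies to the limits of~\eqref{E:energy} constructed in~\cite{KaSh}.

When $d_w=2$ one can dispense with every condition, if the domain is allowed to be larger than $KS$. Let $\Lip_c(X)$ denote the compactly supported Lipschitz functions, and $\Lip f$ the pointwise upper Lipschitz constant. The Cheeger energy $\mathbf{Ch}$ is the lower semicontinuous envelope in $L^2$ of $f\mapsto\int(\Lip f)^2d\mu$ on $\Lip_c(X)$. Its domain is the Newtonian space $N^{1,2}(X)$, see~\cite{AGS13}.

\begin{theorem}\label{T:newtonian}
Let $d_w=2$. Some averaging sequence Mosco-converges to a strongly local regular Dirichlet form $\E$ with core $\Lip_c(X)$ and $c\,\mathbf{Ch}\le\E\le\mathbf{Ch}$.
\end{theorem}

\begin{remark}
That $\Gamma$-limits of discrete energies are comparable to $\mathbf{Ch}$ without a Poincar\'e inequality is due to Ambrosio, Colombo and Di Marino~\cite{ACD15}. The new point in Theorem~\ref{T:newtonian} is Mosco convergence.
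\end{remark}

\subsection{From pointwise convergence to Mosco convergence}

We use the following minimax theorem~\cite{Fan53}. Let $\mathcal K$ be a compact convex subset of a Hausdorff topological vector space, and $\mathcal B$ a convex set. If $\Phi\colon\mathcal K\times\mathcal B\to\mathbb R$ is affine in each variable and lower semicontinuous in the first, then $\min_{\mathcal K}\sup_{\mathcal B}\Phi=\sup_{\mathcal B}\min_{\mathcal K}\Phi$.

\begin{prop}\label{P:minimax}
Let $Q$ be a closed form with domain $KS$, and suppose that an averaging sequence $A_n$ converges to $Q$ pointwise on $KS$. Then some averaging sequence Mosco-converges to $Q$.
\end{prop}

\begin{proof}
There are $\xi_j\in L^2$ with $Q(f)=\sum_j\langle f,\xi_j\rangle^2$ for all $f\in L^2$. To see this, let $L$ be the operator of $Q$ on the closure $H$ of $KS$ in $L^2$. Take the images under $L^{1/2}$ of orthonormal bases of its spectral subspaces for $[m,m+1)$, $m=0,1,\dots$. Add an orthonormal basis of $H^\perp$ with each vector repeated infinitely often.

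Put $R_k(f)=\sum_{j\le k}\langle f,\xi_j\rangle^2$. By~\eqref{E:closed_graph} there is a dense sequence $(g_j)$ in $KS$. Fix $k$ and consider the convex set
\[
\mathcal B=\{A\in\mathcal A_{1/k}:A(g_j)<Q(g_j)+1/k\ \text{ for }j\le k\}.
\]
It contains $A_n$ for all large $n$. Since $E_r(g_j)\le\|g_j\|_{KS}^2$, there are also $n_0$ and $t\in(0,1)$ such that
\begin{equation}\label{E:mix}
(1-t)A_{n_0}+tE_r\in\mathcal B\qquad\text{for all }r\le1/k.
\end{equation}

Let $\mathcal K$ be the set of positive operators on $L^2$ with trace at most $1$. It is convex, and compact in the weak operator topology. For $S=\sum_if_i\otimes f_i\in\mathcal K$ and a bounded form $A$ with operator $T\ge0$, put
\[
A[S]:=\operatorname{tr}(T^{1/2}ST^{1/2})=\sum_iA(f_i).
\]
This is lower semicontinuous in $S$, and $R_k[S]=\sum_{j\le k}\langle S\xi_j,\xi_j\rangle$ is continuous.

We claim that $\sup_{A\in\mathcal B}A[S]\ge R_k[S]$ for every $S\in\mathcal K$. If the supremum is finite, then~\eqref{E:mix} shows that every $f_i$ lies in $KS$. Fatou's lemma then gives
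\[
\sup_{A\in\mathcal B}A[S]\ge\liminf_n\sum_iA_n(f_i)\ge\sum_iQ(f_i)\ge R_k[S].
\]
By the minimax theorem there is $A_k'\in\mathcal B$ with $A_k'[S]\ge R_k[S]-1/k$ on $\mathcal K$. Taking $S$ of rank one, we get
\[
A_k'(f)\ge R_k(f)-\|f\|^2/k,\qquad f\in L^2.
\]
If $f_k\to f$ weakly, then $\liminf_kA_k'(f_k)\ge R_m(f)$ for every $m$, so $\liminf_kA_k'(f_k)\ge Q(f)$. On the other hand, $\limsup_kA_k'(g)\le Q(g)$ for each $g=g_j$, and by density for all $g\in KS$. So constant sequences are recovery sequences.
\end{proof}

\subsection{Existence of a closed pointwise limit}

\begin{proof}[Proof of Theorem~\ref{T:averaged}]
If (i) holds, then~\eqref{E:closed_graph} gives $\|f\|_{KS}^2\le C(\|f\|^2+\liminf_nA_n(f))$, and (ii) follows from Fatou's lemma. In the same way~\eqref{E:WM} implies (ii). Under~\eqref{E:WM} every pointwise limit is closed, so the last assertion follows from Proposition~\ref{P:minimax}.

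Assume (ii). For a finite family $F=(f_i)$ in $KS$ and a form $A$, write
\[
A(F)=\sum_iA(f_i),\qquad\|F\|^2=\sum_i\|f_i\|^2,\qquad N(F)=\sum_i\sup_rE_r(f_i).
\]
We claim that
\begin{equation}\label{E:vector}
N(F)\le C\Big(\|F\|^2+\limsup_{r\to0}E_r(F)\Big).
\end{equation}
If not, the selection in the proof of Lemma~\ref{L:hump} gives families $F_k$ and disjoint intervals $I_k$ with $N(F_k)=1$, $\|F_k\|\le\delta_k$ and $E_r(F_k)\le\delta_k^2$ outside $I_k$. Then $\sum_kE_r(F_k)\le2$ for all $r$, while $\sum_kN(F_k)=\infty$. The concatenation of the $F_k$ contradicts (ii).

Let $\mathcal K$ be the intersection over $\delta$ of the closures of $\mathcal A_\delta$ in the product space $\prod_{f\in KS}[0,\|f\|_{KS}^2]$. It is a nonempty compact convex set of quadratic forms on $KS$. The continuous affine functions
\[
\Phi_F(Q)=N(F)-C\|F\|^2-CQ(F),\qquad Q\in\mathcal K,
\]
form a convex cone, since families can be rescaled and concatenated. For each $F$, some cluster point $Q\in\mathcal K$ of the $E_r$ has $Q(F)=\limsup_{r\to0}E_r(F)$. So $\min_{\mathcal K}\Phi_F\le0$ by~\eqref{E:vector}. The minimax theorem gives a single $Q\in\mathcal K$ with $\Phi_F(Q)\le0$ for all $F$.

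In particular $Q_1\simeq\|\cdot\|_{KS}^2$. Thus $Q$ is closed and $KS$ is separable. As $A^{1/2}$ is $1$-Lipschitz on $KS$ for all $A\in\mathcal A_1$, the form $Q$ is the pointwise limit of an averaging sequence. It is strongly local as in Lemma~\ref{L:limits}, and Proposition~\ref{P:minimax} gives (i).
\end{proof}

\subsection{Walk dimension two}

The first step below is an operator version of the proof of the Koml\'os-type lemma of Delbaen and Schachermayer~\cite[Lemma A1.1]{DS94}.

\begin{proof}[Proof of Theorem~\ref{T:newtonian}]
\emph{Step 1: Mosco convergence.} For $A\in\mathcal A_1$ with operator $T$, put $G_A=(1+T)^{-1}$. This operator is invertible and $0\le G_A\le1$. With $\Sigma=G_A+G_{A'}$ and $D=G_A-G_{A'}$, we have $G_{(A+A')/2}=2G_A\Sigma^{-1}G_{A'}=\frac12(\Sigma-D\Sigma^{-1}D)$. Hence
\[
\tfrac14D^2\le\tfrac12(G_A+G_{A'})-G_{(A+A')/2}.
\]
Fix an orthonormal basis $(e_k)$ and let $\Phi(A)=\sum_k2^{-k}\langle G_Ae_k,e_k\rangle$. The numbers $m_n=\inf_{\mathcal A_{1/n}}\Phi$ are nondecreasing and bounded. Choose $A_n\in\mathcal A_{1/n}$ with $\Phi(A_n)\le m_n+1/n$. For $l\ge n$,
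\[
\tfrac14\sum_k2^{-k}\|(G_{A_l}-G_{A_n})e_k\|^2\le\tfrac12(m_l-m_n)+\tfrac1n.
\]
So $G_{A_n}$ converges strongly. Pass to a subsequence with a $\Gamma$-limit $\E$. It is a Dirichlet form, since its domain contains $\Lip_c(X)$. The function $G_{A_n}h$ minimizes $A_n(f)+\|f-h\|^2$, so its strong limit minimizes $\E(f)+\|f-h\|^2$. Thus $G_{A_n}$ converges to the resolvent of $\E$, and $A_n$ Mosco-converges to $\E$.

\emph{Step 2: domain and regularity.} For $f\in\Lip_c(X)$, the reverse Fatou lemma gives $\limsup_{r\to0}E_r(f)\le\int(\Lip f)^2d\mu$. So $\E\le\mathbf{Ch}$.

Define $S_s$ with Lipschitz partitions of unity. The first estimate in~\eqref{E:smoothing}, and~\eqref{E:graph}--\eqref{E:difference}, were proved without condition (v). The last two give $\int(\Lip S_sf)^2d\mu\le CE_s(f)$. Let $\E(f)<\infty$. Since each $A_n$ is bounded, $f$ has a recovery sequence $f_n$ with bounded supports. If $A_n=\sum_jt_jE_{s_j}$, put $g_n=\sum_jt_jS_{s_j}f_n\in\Lip_c(X)$. By convexity,
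\[
\|g_n-f_n\|^2\le Cn^{-2}A_n(f_n),\qquad\int(\Lip g_n)^2d\mu\le CA_n(f_n).
\]
Hence $\mathbf{Ch}(f)\le C\E(f)$. Also $\E_1(g_n)$ is bounded, so $g_n\to f$ weakly in the domain. Therefore $\Lip_c(X)$ is a core.

\emph{Step 3: strong locality.} Let $u,v$ be compactly supported elements of the domain, with $u$ constant on an open set $U\supset\supp v$, and let $u_n,v_n$ be recovery sequences. Take $\psi,\phi\in\Lip_c(X)$ with values in $[0,1]$ such that $\psi=1$ on $\supp v$, $\phi=1$ near $\supp\psi$, and $\supp\phi\subset U$. Put $g_n=u+(1-\phi)(u_n-u)$.

Since $\Gamma_r(\phi)+\Gamma_r(\psi)\le C\mu$, identity~\eqref{E:leibniz} gives $\limsup A_n(g_n)\le\E(u)$ and $A_n(\psi v_n)\le C$. Moreover $A_n(g_n,\psi v_n)=0$ for large $n$. So $\E(u+tv)\le\E(u)+Ct^2$ for all $t\in\mathbb R$, and $\E(u,v)=0$.
\end{proof}

\section{Sharpness of the main results}\label{S:examples}

\subsection{The role of the cutoff condition}

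\begin{prop}\label{P:interval}
Let $d_w>2$ and $d_w-1<q\le d_w$. Put $W=H^1(-1,0)\oplus H^1(0,1)$. There is a metric on $X=[-1,1]$, inducing the usual topology, for which Lebesgue measure is doubling, \eqref{E:PI} holds with $R_0=\infty$, and $\mathcal C$ is dense in $C(X)$. As $r\to0$, the forms $E_r$ Mosco-converge to $\frac13\int|f'|^2$ with domain $W$. Furthermore:
\begin{enumerate}[label={\rm(\roman*)}]
\item If $q<d_w$, then $KS=H^1(-1,1)$. So no $\Gamma$-limit of $E_{r_n}$, $r_n\to0$, has domain $KS$.
\item If $q=d_w$, then $KS=W$. So no regular Dirichlet form on $X$ has domain $KS$.
\end{enumerate}
\end{prop}

Thus, in Theorem~\ref{T:averaged}, one can neither avoid averaging nor assert regularity.

\begin{proof}
\emph{Step 1: the metric.} For $r>0$ put
\[
\ell_r(t)=\min\{r^{d_w/2},\,r|t|+r^q\},\qquad D_r(x,y)=\Big|\int_x^y\frac{dt}{\ell_r(t)}\Big|,\qquad d(x,y)=\inf\{r:D_r(x,y)<1\}.
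\]
Since $\ell_r/r$ is nondecreasing in $r$, we have $(r+s)D_{r+s}(x,z)\le rD_r(x,y)+sD_s(y,z)$. So $d$ is a metric. Its balls are the relatively open intervals $B(x,r)=\{D_r(x,\cdot)<1\}$, of length at most $2r^{d_w/2}$.

The function $\ell_r$ is $r$-Lipschitz, so $|\log\ell_r(x)-\log\ell_r(y)|\le rD_r(x,y)$. Hence $\mu(B(x,r))\simeq\ell_r(x)\simeq\ell_r(y)$ for $r\le1$ and $y\in B(x,r)$. Doubling follows from $\ell_{2r}\le2^q\ell_r$.

Let $X'=(-1,1)\setminus\{0\}$ and $\rho=r^{d_w/2}$. For $x$ in a compact subset of $X'$ and small $r$, we have $B(x,r)=(x-\rho,x+\rho)$.

\emph{Step 2: the Mosco limit.} For $f\in H^1(-1,1)$ and $y\in B(x,r)$, we have $|f(x)-f(y)|^2\le\mu(B(x,r))\int_{B(x,r)}|f'|^2$. By Fubini's theorem,
\begin{equation}\label{E:upper1d}
E_r(f)\le Cr^{-d_w}\int\ell_r^2|f'|^2\le C\int|f'|^2.
\end{equation}
Taylor's formula gives $E_r(f)\to\frac13\int|f'|^2$ when $f'\in C_c^\infty(X')$. By density and~\eqref{E:upper1d}, this holds on all of $H^1(-1,1)$.

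Let $H=\mathbf 1_{(0,1]}$, and let $H_r$ be obtained from $H$ by linear interpolation on $[0,r^{q-1}]$. There $\ell_r\le2r^q$, so $E_r(H_r)\le Cr^{q+1-d_w}\to0$. Any $f\in W$ can be written $f=f_0+JH$ with $f_0\in H^1(-1,1)$ and $J\in\mathbb R$. Then $f_0+JH_r\to f$ in $L^2$ and $E_r(f_0+JH_r)\to\frac13\int|f'|^2$.

For the lower bound, let $f_r\to f$ weakly along a sequence $r\to0$, let $U\subset X'$ be open, and let $\psi\in C_c^\infty(U)$. Apply $a^2\ge2ab-b^2$ with $a=(f_r(x+h)-f_r(x))/\rho$ and $b=\psi(x)h/\rho$. For small $r$ this gives
\[
\Gamma_r(f_r)(U)\ge2\int f_r(x)\fint_{-\rho}^\rho\frac{h(\psi(x-h)-\psi(x))}{\rho^2}\,dh\,dx-\frac13\int\psi^2.
\]
The right side tends to $-\frac23\int f\psi'-\frac13\int\psi^2$. Taking the supremum over $\psi$ yields
\begin{equation}\label{E:lower1d}
\liminf\Gamma_r(f_r)(U)\ge\frac13\int_U|f'|^2,
\end{equation}
where the integral is infinite if $f\notin H^1(U)$. This proves Mosco convergence, and $H^1(-1,1)\subset KS\subset W$. In particular $\mathcal C$ is dense in $C(X)$.

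\emph{Step 3: jumps.} Points with $|x|,|y|<r^q/2$ satisfy $d(x,y)<r$ and $\mu(B(x,r))\le Cr^q$. So if $f\in W$ has jump $J$ and $B$ is a ball containing $0$, then for small $r$,
\begin{equation}\label{E:jump}
\Gamma_r(f)(B)\ge c\,r^{q-d_w}J^2.
\end{equation}
If $q<d_w$, this gives $KS=H^1(-1,1)$. If $q=d_w$, then $E_r(H)\le r^{-d_w}\mu(B(0,r))\le C$, so $KS=W$. Any closed form with domain $W$ induces the usual topology of $W$, in which continuous functions are not dense.

Finally, for $f\in KS$ and a ball $B$ of radius $R$,
\[
\int_B|f-f_B|^2\le2\mu(B)^2\int_B|f'|^2+2\mu(B)J^2\mathbf 1_B(0).
\]
The first term is controlled by $\mu(B)^2\le4R^{d_w}$ and~\eqref{E:lower1d}. The second occurs only if $q=d_w$ and $0\in B$. In that case $\mu(B)\le CR^{d_w}$ and~\eqref{E:jump} applies. This proves~\eqref{E:PI}.
\end{proof}

\subsection{A doubling space without Mosco limits}

\begin{prop}\label{P:cantor}
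Let $d_w=2$. There is a compact Ahlfors regular space on which no sequence $E_{r_m}$, $r_m\to0$, Mosco-converges.
\end{prop}

\begin{proof}
Let $X=(\mathbb R/2\pi\mathbb Z)\times\{0,1\}^{\mathbb N}$ with the uniform probability measure, and set $\omega_j=0$ for $j\le0$. Given $(x,\omega)$ and $(y,\eta)$, let $t$ be the arc distance between $x$ and $y$, and $k$ the length of the common prefix of $\omega$ and $\eta$. Their distance is defined as $t$ if $\omega=\eta$, and otherwise as
\[
d=\max\big\{t,\ 2^{-k}+\omega_{k-1}\min(t,3\cdot2^{-k})\big\}.
\]
This expression is nondecreasing and $1$-Lipschitz in $t$, and $\max(t,2^{-k})\le d\le\max(t,4\cdot2^{-k})$. To check the triangle inequality, consider a third point. If it shares the prefix of length $k$, then its common prefix with one of $\omega,\eta$ has length exactly $k$, and the Lipschitz property applies. Otherwise it is at distance at least $2\cdot2^{-k}$ from both points, and the upper bound applies. So $d$ is a metric, and $X$ is Ahlfors $2$-regular.

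Let $2^{-n}<r\le2^{1-n}$ with $n\ge2$. The section of $B((x,\omega),r)$ over $\eta$ is an arc centered at $x$. It is empty if $k<n$. Its half-length is $r-\omega_{k-1}2^{-k}$ if $k\in\{n,n+1\}$, and $r$ if $k\ge n+2$. Hence the mean of $t^2/r^2$ over the ball is
\[
\frac13\quad\text{if }(\omega_{n-1},\omega_n)=(0,0),\qquad\frac{3+\rho^3}{3(3+\rho)}\quad\text{if }(\omega_{n-1},\omega_n)=(0,1),
\]
where $\rho=1-2^{-n-1}/r\in[\frac12,\frac34]$. The first value exceeds the second by a fixed amount. Let $\sigma_r$ be $1$ in the first case, $-1$ in the second, and $0$ otherwise. It is constant on balls of radius $r$, and tends weakly to $0$ as $r\to0$.

Let $g(x,\omega)=\cos x$. The mean over $x$ of $|\cos(x+t)-\cos x|^2$ is $t^2/2+O(t^4)$. So there is $\kappa>0$ with $\int\sigma_r\,d\Gamma_r(g)\ge\kappa$ for all small $r$. As $E_r(g)\le1$,
\[
E_r((1-\kappa\sigma_r)g)=\int(1-\kappa\sigma_r)^2d\Gamma_r(g)\le E_r(g)-\kappa^2.
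\]
A Mosco limit $\E$ of $E_{r_m}$ would therefore satisfy $\E(g)\le\liminf E_{r_m}(g)-\kappa^2$.

On the other hand, $\mu(B(p,r))$ depends only on the first $n$ digits of $p$. So the operator of $E_r$ is $L_rf(p)=2r^{-2}(f(p)-f_{B(p,r)})$. The symmetry of the arcs gives $|L_rg|\le1$, whence $E_r(f)\ge E_r(g)-2\|f-g\|$ for all $f$. Applied to a recovery sequence, this gives $\E(g)\ge\limsup E_{r_m}(g)$, a contradiction.
\end{proof}

\subsection{Non-uniqueness on Cheeger spaces}

\begin{prop}\label{P:heisenberg}
Let $d_w=2$. There are Cheeger spaces, both compact and noncompact, on which the Mosco limits of sequences $E_{r_n}$, $r_n\to0$, form a continuum of pairwise non-proportional Dirichlet forms.
\end{prop}

\begin{proof}
Let $\mathbb H=\mathbb R^3$ be the Heisenberg group, with Lebesgue measure and product
\[
(x,y,t)(x',y',t')=\big(x+x',\,y+y',\,t+t'+\tfrac12(xy'-x'y)\big).
\]
Let $\mathsf X=\partial_x-\frac y2\partial_t$ and $\mathsf Y=\partial_y+\frac x2\partial_t$. For $r>0$ put $\theta(r)=\sin\log r$ and
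\[
V_r=\{(x,y,t):|x|<r,\ |y|<r,\ |t|<3r^2+\theta(r)x^2\}.
\]
Let $(x,y,t)\in V_r$ and $(x',y',t')\in V_s$. Since $|\theta(r+s)-\theta(r)|\le s/r$, and similarly with $r,s$ exchanged,
\[
\theta(r)x^2+\theta(s)x'^2\le\theta(r+s)(x+x')^2+4rs.
\]
Also $\frac12|xy'-x'y|\le rs$. Hence $V_rV_s\subset V_{r+s}$. As $V_r^{-1}=V_r$, the formula $d(p,p')=\inf\{r:p^{-1}p'\in V_r\}$ defines a left-invariant metric with balls $pV_r$. It is bi-Lipschitz equivalent to the Carnot-Carath\'eodory metric. So the space is doubling and satisfies the $2$-Poincar\'e inequality~\cite{Jer86}.

The means of $x^2$, $y^2$ and $xy$ over $V_r$ are $a(\theta(r))r^2$, $r^2/3$ and $0$, where
\[
a(\theta)=\frac{\int_0^1x^2(3+\theta x^2)\,dx}{\int_0^1(3+\theta x^2)\,dx}=\frac{3(5+\theta)}{5(9+\theta)}.
\]
For $g\in C_c^\infty(\mathbb H)$, Taylor's formula shows that the operator of $E_r$ satisfies
\[
L_rg(p)=\frac1{r^2}\fint_{V_r}\big(2g(p)-g(ph)-g(ph^{-1})\big)dh=-\Big(a(\theta(r))\mathsf X^2+\tfrac13\mathsf Y^2\Big)g(p)+O(r).
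\]
The error is uniform and supported in a fixed compact set.

Given $\theta\in[-1,1]$, choose $r_n\to0$ with $\theta(r_n)\to\theta$. The operator $a(\theta)\mathsf X^2+\frac13\mathsf Y^2$ is essentially self-adjoint on $C_c^\infty$, being the sub-Laplacian of a complete sub-Riemannian structure~\cite{Str86}. Convergence of self-adjoint operators on a common core implies strong resolvent convergence~\cite[Theorem VIII.25]{RS80}. Hence $E_{r_n}$ Mosco-converges to the closure of
\[
\E^\theta(f)=\int\Big(a(\theta)(\mathsf Xf)^2+\tfrac13(\mathsf Yf)^2\Big)d\mu.
\]
Since $a$ is strictly increasing, no two of these forms are proportional.

For a compact example, take the quotient of $\mathbb H$ by a lattice acting on the left. Its small balls are injective images of the sets $pV_r$, so the same computation applies.
\end{proof}

\end{document}
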